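\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb}
\renewcommand{\epsilon}{\varepsilon}
\newtheorem{thm}{}[section]
\newcommand{\Proof}{\noindent{\bf Proof.}\ \ }
\newcommand{\bbox}{\hfill\rule{4pt}{8pt}\bigbreak}
\newcommand{\claim}[2]{\medskip\noindent(#1) {\em #2}\par\medskip\noindent\ignorespaces}

\title{Trees and anticomplete pairs: a single-exponential bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chudnovsky, Scott, Seymour and Spirkl showed that if a graph $G$ with $|G|>1$ has no induced copy of a
forest $H$, then it has a vertex of degree at least $\epsilon|G|$, or two disjoint sets of at least
$\epsilon|G|$ vertices with no edge between them, where $\epsilon>0$ depends only on $H$. Their argument
gives a bound of tower type or worse. We prove that $\epsilon=k^{-O(k^5)}$ suffices when $H$ has $k$ vertices,
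and that for the $k$-vertex star one must take $\epsilon\le k^{-\Omega(k)}$. We also find the exact number of
blocks, $2^{k-2}+1$, needed in the rainbow form of their theorem. As a consequence, the graphs that contain
neither $H$ nor its complement have Erd\H{o}s--Hajnal exponent at least an inverse polynomial in $k$.
\end{abstract}

\section{Introduction}

Graphs here are finite and simple, $|G|$ means $|V(G)|$, and logarithms are to base two. A {\em copy} of $H$ in
$G$ is an induced subgraph isomorphic to $H$; if there is one then $G$ {\em contains} $H$, and if not then $G$
is {\em $H$-free}. Two disjoint sets of vertices are {\em anticomplete} if no edge joins them, and they form a
{\em pure pair} if they are anticomplete in $G$ or in its complement.

Erd\H{o}s and Hajnal~\cite{EH} conjectured that excluding any one graph forces a clique or stable set of
polynomial size. A standard way to obtain such sets is to find pure pairs of linear size~\cite{APPRS}, and the
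central result about these concerns forests. Call $G$ {\em $\epsilon$-coherent} if $|G|>1$, all its degrees are
less than $\epsilon|G|$, and it has no two anticomplete sets each of size at least $\epsilon|G|$. Extending
work on paths~\cite{BLT} and caterpillars~\cite{cats}, Chudnovsky, Scott, Seymour and Spirkl~\cite{pure1}
proved:

\begin{thm}\label{old}
If $H$ is a forest, then for some $\epsilon>0$, all $\epsilon$-coherent graphs contain $H$.
\end{thm}

This theorem and its rainbow version have become standard tools. They are used, for instance,
in~\cite{hole,density3} and in Nguyen's recent proof of the Erd\H{o}s--Hajnal conjecture for
paths~\cite{paths}. But the constant is extremely small. The proof in~\cite{pure1} is by induction on $|H|$,
and each step applies the hypergraph Ramsey theorem to the number produced by the step before. So the
resulting value of $1/\epsilon$ is at least a tower of exponentials whose height grows with $|H|$. We know of no
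later improvement for general forests. Our main result is:

\begin{thm}\label{main}
There is an absolute constant $C$ such that, if $H$ is a forest with $k\ge 2$ vertices, then every
$k^{-Ck^5}$-coherent graph contains $H$.
\end{thm}

The proof does not use \ref{old} or Ramsey's theorem. One might hope to go further, to a polynomial bound or
at least to $2^{-O(k)}$. Both are impossible:

\begin{thm}\label{lower}
For all sufficiently large $k$, some $k^{-k/40}$-coherent graph does not contain the $k$-vertex star.
\end{thm}

Thus, if $\epsilon(k)$ is the supremum of the constants that work for all $k$-vertex forests, then
$$\Omega(k\log k)\le \log(1/\epsilon(k))\le O(k^5\log k).$$
This shows that $1/\epsilon(k)$ is exponential in a power of $k$, although we have not determined the power.
For the number of blocks in the rainbow version we obtain the exact answer; see \ref{rainbow}.

Write $\alpha(G)$ and $\omega(G)$ for the stability and clique numbers of $G$. From \ref{main} we obtain:

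\begin{thm}\label{EHcor}
There is an absolute constant $C$ with the following property. Let $H$ be a forest with $k\ge2$ vertices, and
let $G$ be $H$-free and $\overline H$-free, with $|G|>1$. Then $G$ has a pure pair whose sets both have size at
least $2^{-Ck^{12}}|G|$, and $\alpha(G)\omega(G)\ge |G|^{1/(Ck^{12})}$.
\end{thm}

An inverse polynomial is the right kind of exponent. For large $k$, a random graph on
$\lceil 2^{k/3}\rceil$ vertices is very likely to contain neither $H$ nor $\overline H$ and to have
$\alpha\omega\le k^2$, so the exponent cannot exceed $O((\log k)/k)$.

We prove \ref{main} and \ref{EHcor} at the end of section~\ref{sec:merge}, and \ref{lower} in
section~\ref{sec:star}.

\section{Rainbow trees, and an outline of the proof}

We use the language of~\cite{pure1,pure9}. A {\em blockade} in $G$ is a sequence
$\mathcal B=(B_1,\ldots,B_K)$ of disjoint nonempty sets of vertices, called {\em blocks}, and $K$ is its
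{\em length}. An induced subgraph is {\em $\mathcal B$-rainbow} if its vertices lie in distinct blocks. The
blockade is {\em $\epsilon$-coherent} if for all $i\ne j$:
\begin{itemize}
\item every vertex of $B_i$ has fewer than $\epsilon|B_j|$ neighbours in $B_j$; and
\item whenever $X\subseteq B_i$ and $Y\subseteq B_j$ satisfy $|X|\ge\epsilon|B_i|$ and $|Y|\ge \epsilon|B_j|$,
some edge joins $X$ to $Y$.
\end{itemize}
We will derive \ref{main} from:

\begin{thm}\label{rainbow}
Let $T$ be a tree with $k\ge 2$ vertices, and let $D=(10k)^{10k}$. If $\mathcal B$ is a
$D^{-1400k^4}$-coherent blockade of length $2^{k-2}+1$ in a graph $G$, then $G$ has a $\mathcal B$-rainbow
copy of $T$.
\end{thm}

The length is best possible. Scott, Seymour and Spirkl~\cite{pure9} showed that for all $k\ge3$ and
$\epsilon>0$, there is an $\epsilon$-coherent blockade of length $2^{k-2}$ with no rainbow copy of the
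$k$-vertex star. They also showed that one more block suffices for the star, with $1/\epsilon$ doubly
exponential in $k$. So \ref{rainbow} says that no tree needs more blocks than the star. In the rainbow theorem
of~\cite{pure1}, the number of blocks is at least of tower type.

The rest of this section is informal. Picture the case in which each two blocks are joined by a regular
bipartite expander, the degrees of these expanders are far apart, and there may be other edges of comparable
degree. Call a pair of blocks {\em heavier} if its degree is larger. We maintain a collection of subtrees of
$T$, placed on disjoint sets of blocks, starting with a single vertex on each block. A vertex of one of these
subtrees is {\em open} if it still lacks one of its neighbours in $T$.

Take the heaviest pair of blocks that hold open vertices of different subtrees. Use it to add a leaf to the
larger subtree, and throw away the rest of the smaller one. If a subtree with $r$ vertices is given value
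$2^{r-1}$, the total value never decreases, so with more than $2^{k-2}$ blocks we eventually obtain $T$. The
pairs are used in decreasing order of degree. Consequently, any two nonadjacent vertices of $T$ lie on a pair
of blocks lighter than some pair used on the path between them, and this makes a random copy of $T$ likely to
be induced.

This procedure resembles Kruskal's algorithm~\cite{kruskal}, and powers of two are used in the same way for
stars in~\cite{pure9}. The important difference from the arguments for stars and
caterpillars~\cite{cats,pure9} is that a subtree has many open vertices at once, and we are content to grow it
at any of them.

Three things need attention in a general graph. First, degrees may vary widely within a block, so there is no
heaviest pair. We replace each subtree by a distribution on its copies, and select the heavy edges by
progressive filling, as in max-min fair allocation~\cite{BG}. Second, when a vertex stops being open, its
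remaining edges must be disposed of. We confine it to a small random sample, and delete the neighbours of the
sample. Third, degrees may tie, and then the vertex we wish to add may be adjacent to several open vertices.
In that case we delete some vertices so as to reduce the degrees substantially, and we show that this cannot be
needed often.

Distributions on copies of trees are used to find induced trees by Fox, Nenadov and Pham~\cite{FNP} and by
Bierbaumer and Buci\'c~\cite{BB}, and Tomon~\cite{tomon} finds anticomplete pairs by repeatedly sampling and
deleting neighbourhoods. Our sampling lemma \ref{sample} is a relative of the fact that correlated variables
can be simulated with a number of samples exponential in their mutual information~\cite{HJMR}.

\section{Spread distributions}\label{sec:spread}

In this section and the next, $k\ge 2$ is fixed, $D=(10k)^{10k}$, and $\gamma=1/D$.

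A {\em weighting} is a nonnegative function $\nu$ on a finite set. We write $\nu(X)$ for its sum over $X$, and
$|\nu|$ for its total. It is a {\em distribution} if $|\nu|=1$, and to {\em normalize} it is to divide it by
$|\nu|$. Inequalities between weightings are pointwise.

Let $S$ be a tree with at most $k$ vertices, and let $V$ be a finite set. A {\em map} is a function
$F:V(S)\to V$. We write $F_a$ for its value at $a$, and $F_A$ for its restriction to $A\subseteq V(S)$. If
$\nu$ is a weighting of the maps, then $\nu_a$ and $\nu_A$ are its marginals; thus $\nu_A(\xi)$ is the total
weight of the maps with $F_A=\xi$. Deleting a directed edge $e$ splits $S$ into a {\em tail side} and a
{\em head side}. When $e$ is understood, $F^-,F^+$ are the restrictions of $F$ to these two sides, and
$\nu^-,\nu^+$ are the corresponding marginals.

Let $d$ be a nonnegative function on maps, and let $R>0$. We say that $\nu$ is {\em $(d,R)$-spread across $e$}
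if there are weightings $\alpha,\beta$ with $|\alpha|,|\beta|\le 1$ such that
$$d(F)\nu(F)\le R\,\alpha(F^-)\beta(F^+)\qquad\text{for every map $F$.}$$
This does not depend on the direction of $e$. If it holds for all edges, $\nu$ is {\em $(d,R)$-spread}.
Roughly, it says that the two sides of an edge are not too strongly correlated. If $\nu'\le c\nu$, and
$d'\le c'd$ on the support of $\nu'$, then $\nu'$ is $(d',cc'R)$-spread across any edge across which $\nu$ is
$(d,R)$-spread. We use this without comment.

\begin{thm}\label{clean}
Let $E\subseteq E(S)$, and let $\nu$ be a distribution that is $(d,R)$-spread across each edge of $E$. Then
there is a distribution $\pi\le 2\nu$ such that:
\begin{itemize}
\item $d(F)\pi(F)\le 16k^2R\,\pi^-(F^-)\pi^+(F^+)$ for each edge of $E$ and each map $F$; and
\item if $A$ is the vertex set of a subtree with no edge in $E$, and $g\ge0$ is a function of $F_A$ with
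$|g\pi|>0$, then the normalization of $g\pi$ is $(d,16k^2R)$-spread across each edge of $E$.
\end{itemize}
\end{thm}
\Proof
Fix a direction and weightings $\alpha,\beta$ for each edge of $E$. Start with $\sigma=\nu$. Whenever
$0<\sigma^-(\xi)<\alpha(\xi)/(4k)$ for some edge of $E$ and some $\xi$, give weight zero to all maps with
$F^-=\xi$; and do the same for head sides, using $\beta$. Each side of each edge causes a total loss of at most
$1/(4k)$, so at the end $1/2\le|\sigma|\le 1$. Every $F$ in the support of $\sigma$ then satisfies
$\alpha(F^-)\beta(F^+)\le 16k^2\sigma^-(F^-)\sigma^+(F^+)$, and so the normalization $\pi$ of $\sigma$
satisfies the first bullet.

For the second, direct an edge of $E$ so that $A$ lies in its tail side, and use the weightings
$g\pi^-/|g\pi|$ and $\pi^+$. This proves \ref{clean}.~\bbox

For the rest of the section we are also given a set $O\subseteq V(S)$, a finite set $\Omega$ with a positive
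weighting $\mu$, and a subset $N(x)\subseteq\Omega$ for each $x\in V$. If $\xi$ is a map, or the restriction of
one, $N(\xi)$ is the union of the sets $N(\xi_a)$ over all $a\in O$ in its domain. We call $d$ a
{\em degree bound} for $\nu$ if
$$\mu(N(F))\le \min\bigl(d(F),\,2^{-8}\gamma\bigr)\qquad\text{for every $F$ in the support of $\nu$.}$$

The next lemma confines one part of the tree to a sample with a small neighbourhood, while leaving the other
vertices with many possible positions.

\begin{thm}\label{sample}
Let $A$ be the vertex set of a subtree of $S$. Let $E\subseteq E(S)$ include every edge with exactly one end in
$A$, and no edge with both ends in $A$. Let $R\ge1$, and let $\nu$ be a distribution with degree bound $d$ that
is $(d,R)$-spread across each edge of $E$. Then there are a distribution $\nu'$, with support inside that of
$\nu$, and a set $Z\subseteq\Omega$ with $\mu(Z)\le\gamma$, such that:
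\begin{itemize}
\item $N(F_A)\subseteq Z$ for every $F$ in the support of $\nu'$;
\item $\nu'$ is $(d,100k^2R)$-spread across each edge of $E$; and
\item $\nu'_b\le D^2R\,\nu_b$ for every $b\in V(S)\setminus A$.
\end{itemize}
\end{thm}
\Proof
Take $\pi$ from \ref{clean}. For $\xi$ in the support of $\pi_A$, put $n(\xi)=\mu(N(\xi))$ and
$$p(\xi)=\min\left(1,\frac{\gamma\pi_A(\xi)}{8n(\xi)}\right),$$
with $p(\xi)=1$ if $n(\xi)=0$. Select each $\xi$ independently with probability $p(\xi)$. Let
$g(\xi)=1/p(\xi)$ if $\xi$ is selected, and $g(\xi)=0$ otherwise; and let $\sigma(F)=g(F_A)\pi(F)$. Let $Z$ be
the union of the sets $N(\xi)$ with $\xi$ selected. The expectation of $\mu(Z)$ is at most $\gamma/8$, so
$\mu(Z)\le\gamma$ with probability at least $7/8$.

For any weighting $\psi\le\pi_A$, the sum $\sum_\xi g(\xi)\psi(\xi)$ has mean $|\psi|$, and variance at most
\begin{equation}\label{var}
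\sum_{\xi:\,p(\xi)<1}\frac{\psi(\xi)^2}{p(\xi)}\le 8D\sum_\xi\frac{n(\xi)\psi(\xi)^2}{\pi_A(\xi)}.\tag{$*$}
\end{equation}
Taking $\psi=\pi_A$, we see that $|\sigma|$ has mean one and variance at most $1/32$. Hence
$1/2\le|\sigma|\le 3/2$ with probability at least $7/8$.

Next let $b\notin A$, let $\pi_b(x)>0$, and let $\psi(\xi)$ be the $\pi$-weight of the maps with $F_A=\xi$ and
$F_b=x$. Some edge of $E$ separates $A$ from $b$. Summing the first bullet of \ref{clean} over these maps gives
$n(\xi)\psi(\xi)\le 16k^2R\,\pi_A(\xi)\pi_b(x)$. By (\ref{var}), $\sigma_b(x)$ has mean $\pi_b(x)$ and variance
at most $128k^2DR\,\pi_b(x)^2$. Therefore
$$Q=\sum_{b\notin A}\ \sum_{x:\,\pi_b(x)>0}\frac{\sigma_b(x)^2}{\pi_b(x)}$$
has mean at most $129k^3DR$, and so $Q\le 258k^3DR$ with probability at least $1/2$.

Fix a selection for which all three events occur, and let $M=1032k^3DR$. The maps $F$ with
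$\sigma_b(F_b)>M\pi_b(F_b)$ for some $b\notin A$ have $\sigma$-weight at most $Q/M\le1/4$. Delete them from
$\sigma$ and normalize, to obtain $\nu'$. Then $\nu'\le4\sigma\le 6\sigma/|\sigma|$, so the second bullet
follows from \ref{clean}. Also $\nu'_b\le 4M\pi_b\le 8M\nu_b\le D^2R\,\nu_b$ for $b\notin A$. This proves
\ref{sample}.~\bbox

The following will deal with ties. It removes, in effect, all the elements of $\Omega$ that see more than one
vertex of a map.

\begin{thm}\label{ties}
Let $R\ge1$, and let $\nu$ be a $(d,R)$-spread distribution with degree bound $d$. Suppose that for every $F$ in
its support, the elements of $\Omega$ that lie in exactly one of the sets $N(F_a)$ $(a\in O)$ have total weight
at most $\theta d(F)$. Then there are a $(d,DR)$-spread distribution $\nu'\le (D^4R)^{2k}\nu$, and a set
$Z\subseteq\Omega$ with $\mu(Z)\le 2k\gamma$, such that $\mu(N(F)\setminus Z)\le k\theta d(F)$ for every $F$ in
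the support of $\nu'$.
\end{thm}
\Proof
There is one round for each $u\in O$. A round starts with a $(d,R_0)$-spread distribution $\nu^0$ with support
inside that of $\nu$, where $R_0=(32k^2)^iR$ and $i<k$ is the number of earlier rounds. (Initially
$\nu^0=\nu$.) Let $u$ have degree $t$ in $S$.

\claim{1}{There are a $(d,32k^2R_0)$-spread distribution $\nu^1\le 4(D^3R)^t\nu^0$, and a set
$Z_u\subseteq\Omega$ with $\mu(Z_u)\le t\gamma$, such that $\mu(N(F_u)\setminus Z_u)\le\theta d(F)$ for every
$F$ in the support of $\nu^1$.}
For each $x$ in the support of $\nu^0_u$, let $m(x)$ be a median of $d(F)$ under $\nu^0$, conditioned on
$F_u=x$. Call $F$ {\em high} if $d(F)\ge m(F_u)$, and {\em low} if $d(F)\le m(F_u)$. Condition $\nu^0$ on $F$
being high, and apply \ref{clean} with $E=E(S)$. We obtain a distribution $\pi\le4\nu^0$ supported on high
maps, such that conditioning $\pi$ on any set of values of $F_u$ gives a $(d,32k^2R_0)$-spread distribution.

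Define a distribution $\sigma$ by choosing $x$ according to $\pi_u$, and then choosing $F$ according to $\nu^0$
conditioned on being low with $F_u=x$. Then $\sigma_u=\pi_u$ and $\sigma\le8\nu^0$, so $\sigma$ is
$(d,8R_0)$-spread. Starting from $\sigma$, apply \ref{sample} to each of the $t$ components of $S\setminus u$ in
turn, with $E$ the set of edges incident with $u$. The spread parameter never exceeds $8R_0(100k^2)^t\le DR$.
So we finish with a distribution $\sigma'$ supported on low maps, and a set $Z_u$ with $\mu(Z_u)\le t\gamma$,
such that $\sigma'_u\le(D^3R)^t\pi_u$, and $N(F_a)\subseteq Z_u$ for all $a\in O\setminus\{u\}$ and all $F$ in
the support of $\sigma'$.

Let $X$ be the support of $\sigma'_u$; then $\pi_u(X)\ge(D^3R)^{-t}$. Let $\nu^1$ be $\pi$ conditioned on
$F_u\in X$. If $F$ is in its support, there is a map $F^*$ in the support of $\sigma'$ with $F^*_u=F_u$. Each
element of $N(F_u)\setminus Z_u$ lies in exactly one of the sets $N(F^*_a)$ $(a\in O)$. Since $F^*$ is low and
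$F$ is high,
$$\mu(N(F_u)\setminus Z_u)\le\theta d(F^*)\le\theta m(F_u)\le\theta d(F).$$
This proves (1).

\bigskip
The next round starts with $\nu^1$. Let $\nu'$ be the result of the last round, and let $Z$ be the union of the
sets $Z_u$. The degrees in $S$ sum to less than $2k$, and $(32k^2)^k\le D$, so $\nu'$ and $Z$ are as required.
This proves \ref{ties}.~\bbox

In the next section $\mu$ will keep changing, so we need a form of spreadness that does not mention it. For
$U\subseteq\Omega$, say that $\nu$ is {\em $R$-guarded against $U$} if for each edge of $S$, and each of its two
directions, there are weightings $\alpha,\lambda$ with $|\alpha|\le1$ such that
\begin{itemize}
\item $\nu(F)\le\alpha(F^-)\lambda(F^+)$ for every map $F$; and
\item $\lambda(\{\xi:z\in N(\xi)\})\le R$ for every $z\in U$.
\end{itemize}
This property is preserved if we decrease $\nu$, or shrink $U$ or $O$.

\begin{thm}\label{guard}
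Let $d(F)=\mu(N(F))$.
\begin{itemize}
\item If $\nu$ is $R$-guarded against $\Omega$, and $0<|\mu|\le c$, then $\nu$ is $(d,4cR)$-spread.
\item If $\nu$ is a $(d,R)$-spread distribution, then $\nu$ is $4kDR$-guarded against $\Omega\setminus Z$, for
some $Z\subseteq\Omega$ with $\mu(Z)\le\gamma$.
\end{itemize}
\end{thm}
\Proof
For the first bullet, direct an edge, take $\alpha,\lambda$ as in the definition, and let
$\beta(\xi)=\lambda(\xi)\mu(N(\xi))/(cR)$. Then $|\beta|\le1$, and
$\mu(N(F^+))\nu(F)\le cR\,\alpha(F^-)\beta(F^+)$. The opposite direction gives, in the same way,
$\mu(N(F^-))\nu(F)\le cR\,\alpha'(F^-)\beta'(F^+)$ with $|\alpha'|,|\beta'|\le1$. Adding these shows that
$(\alpha+\alpha')/2$ and $(\beta+\beta')/2$ witness the claim.

For the second, direct an edge, and take $\alpha,\beta$ from the definition of spread. Put
$\alpha^*=(\alpha+\nu^-)/2$. Put $\lambda(\xi)=2R\beta(\xi)/\mu(N(\xi))$ if $N(\xi)\ne\emptyset$, and
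$\lambda(\xi)=2$ otherwise. In both cases $\nu(F)\le\alpha^*(F^-)\lambda(F^+)$. Moreover
$$\sum_{z\in\Omega}\mu(z)\,\lambda(\{\xi:z\in N(\xi)\})\le 2R,$$
so the elements $z$ with $\lambda(\{\xi:z\in N(\xi)\})>4kDR$ have total weight at most $\gamma/(2k)$. Let $Z$
consist of these elements, for all the fewer than $2k$ directed edges. This proves \ref{guard}.~\bbox

\section{Merging pieces}\label{sec:merge}

We can now carry out the plan of section 2. Here is \ref{rainbow} again:

\begin{thm}\label{rainbow2}
Let $T$ be a tree with $k\ge2$ vertices, let $K=2^{k-2}+1$, and let $\epsilon=D^{-1400k^4}$. If $\mathcal B$ is
an $\epsilon$-coherent blockade of length $K$ in $G$, then $G$ has a $\mathcal B$-rainbow copy of $T$.
\end{thm}
\Proof
Suppose there is no such copy. A {\em piece} $P$ consists of a subtree $S\ne T$ of $T$, distinct blocks $B(a)$
for $a\in V(S)$, and a weighting $\nu^P$ of the maps $V(S)\to V(G)$ with $1/2\le|\nu^P|\le1$. We require every
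map $F$ in the support of $\nu^P$ to be an isomorphism from $S$ to an induced subgraph of $G$, with
$F_a\in B(a)$ for each $a$. These maps are the {\em members} of $P$, and the {\em size} of $P$ is $|P|=|S|$.

A vertex $a$ of $S$ is {\em open} if it has a neighbour in $V(T)\setminus V(S)$, and {\em closed} otherwise; we
use the same words for the vertex $F_a$ of a member $F$. Every piece has an open vertex. The
{\em concentration} of $P$ is the maximum of $\nu^P_a(x)|B(a)|$ over all open $a$ and all $x$. To say that $P$
is guarded against a set of vertices of $G$ means that $\nu^P$ is, where $O$ is the set of open vertices of
$S$, $\Omega=V(G)$, and neighbourhoods are those of $G$.

Let $\Gamma=D^{52k^2}$. A {\em system} is a set of pieces, each with a nonnegative integer called its
{\em age}, such that:
\begin{itemize}
\item[(a)] no block is used by two pieces, and $\sum_P2^{|P|-1}\ge K$;
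\item[(b)] no closed vertex of a member of one piece is adjacent to an open vertex of a member of another;
\item[(c)] a piece of size $r$ and age $j$ is $D^{26(r-1)-j}$-guarded against the set of all open vertices of
members of the other pieces of size at most $r$; and
\item[(d)] a piece of size $r$ and age $j$ satisfies $j\le26r$, and has concentration at most
$\Gamma^{26k(r-1)+j}$.
\end{itemize}
Since all sizes are less than $k$, it follows from (a) that a system has at least two pieces, and from (d) that
all concentrations are at most $L=\Gamma^{26k^2}=D^{1352k^4}$.

We start with one piece of size one and age zero on each block, weighted uniformly; this is a system. We will
show that from any system we can make one of the following steps, preserving (a)--(d):
\begin{itemize}
\item a {\em merge}, which replaces two pieces by one larger piece, of age zero and total weight one;
\item a {\em refinement}, which gives one piece a new weighting of total one, and adds one to its age.
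\end{itemize}
In each step, every other piece loses members of total weight at most $3k\gamma$, and is otherwise unchanged.
There can be fewer than $K$ merges, and each of the fewer than $2K$ pieces ever created can be refined at most
$26k$ times. So there are at most $53kK$ steps. Since $53kK\cdot3k\gamma<1/2$, all total weights stay at least
$1/2$, and so each step produces a system. Then the process never stops, which is the required contradiction.

Fix a system, and write $\nu(F)$ for the weight of a member $F$ in its piece. If $x$ is an open vertex of a
member of $P$, let $N(x)$ be the set of members of the other pieces that have an open vertex adjacent to $x$.
Let $N(F)$ be the union of the sets $N(x)$ over the open vertices $x$ of $F$; thus $F'\in N(F)$ if and only if
$F\in N(F')$. When we apply section~\ref{sec:spread} with $\Omega$ a set of members, $\mu$ will be the
restriction of $\nu$, and all neighbourhoods will be intersected with $\Omega$. Being $R$-guarded against a set
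of members implies being $R$-guarded against the set of their open vertices. Conversely, the latter implies
being $kR$-guarded against the members.

\claim{1}{$\nu(N(x))\le 2^{-8}\gamma/k$ for each open vertex $x$ of a member.}
For each open vertex $b$ of another piece, $x$ has fewer than $\epsilon|B(b)|$ neighbours in $B(b)$, and the
members of that piece using one of them have total weight at most $L\epsilon$. There are at most $K$ choices
for $b$, and $KL\epsilon\le 2^{-8}\gamma/k$. This proves (1).

\claim{2}{There exist $t>0$, and a number $\tau(F)\in(0,t]$ for each member $F$, with the following property.
Put $\tau(F,F')=\min(\tau(F),\tau(F'))$, and define the {\em load} of $F$ to be
$$\ell(F)=\sum_{F'\in N(F)}\nu(F')\tau(F,F').$$
Then $\ell(F)\le1$ for all $F$, with equality if $\tau(F)<t$; and $\sum_F\nu(F)\ell(F)=\gamma$.}
Increase all the numbers $\tau(F)$ from zero at unit speed, freezing each when the load of $F$ reaches one.
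Loads increase continuously, and the load of a frozen member does not change. Stop when
$\sum_F\nu(F)\ell(F)$ reaches $\gamma$, and let $t$ be the time.

Suppose we never stop. Then the members that are eventually frozen have total weight at most $\gamma$. If $F,F'$
are never frozen then $F'\notin N(F)$, because otherwise their loads would be unbounded. Take two pieces, and an
open vertex $a$ of each. In each piece the members that are never frozen have total weight at least $1/4$, and
so their vertices $F_a$ form a subset of $B(a)$ of size at least $|B(a)|/(4L)\ge\epsilon|B(a)|$. These two
subsets are anticomplete, contrary to the coherence of $\mathcal B$. This proves (2).

\bigskip
Call $F$ {\em live} if $\tau(F)=t$. The members that are not live have total weight at most $\gamma$. If $F'$ is
live then $\tau(F,F')=\tau(F)$, and so for every $F$, the live members of $N(F)$ have total weight at most
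$1/\tau(F)$.

Give each ordered pair $(F,F')$ with $F'\in N(F)$ the {\em value} $\nu(F)\nu(F')\tau(F,F')$. The values are
symmetric and sum to $\gamma$. Hence we can choose a piece $P$ as follows. Let $\Omega^*$ be the set of members
of the other pieces of size at most $|P|$, and call $(F,F')$ a {\em link} if $F$ is a member of $P$ and
$F'\in N(F)\cap\Omega^*$; then the links have total value at least $\gamma/(2K)\ge4D^{-2}$.

Let $P$ have tree $S$, size $r$ and age $j$, let $O$ be the set of open vertices of $S$, and put
$R=D^{26(r-1)-j}$. Let $d^*(F)=\nu(N(F)\cap\Omega^*)$. By (c), $\nu^P$ is $kR$-guarded against $\Omega^*$. Since
$\nu(\Omega^*)\le K$ and $4kK\le D$, \ref{guard} shows that $\nu^P$ is $(d^*,DR)$-spread.

If $x$ is an open vertex of a member of $P$, let $\tau^*(x)$ be the largest value of $\tau(F)$ among the members
$F$ of $P$ that use $x$. The load of a member attaining this maximum is at most one, so
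\begin{equation}\label{row}
\sum_{F'\in N(x)}\nu(F')\min(\tau^*(x),\tau(F'))\le1.\tag{$\dagger$}
\end{equation}
A link $(F,F')$ is {\em proper} if $F'$ lies in exactly one of the sets $N(F_a)$ $(a\in O)$. Let
$\eta=D^{-11}$.

\claim{3}{If the proper links have total value at least $\eta$, then we can make a merge.}
The links with $\tau(F,F')d^*(F)<\eta/2$ have total value at most $\eta/2$, because those containing a given $F$
contribute at most $\nu(F)\eta/2$. Consequently there are $u\in O$, a piece $P'\ne P$ with $|P'|\le r$, an open
vertex $w$ of the tree of $P'$, and a set $\mathcal L$ of proper links with total value at least
$\eta/(2kK)\ge D^{-12}$, such that for each $(F,F')\in\mathcal L$:
$$F'\text{ is a member of }P',\qquad F_u\text{ is adjacent to }F'_w,\qquad \tau(F,F')d^*(F)\ge\eta/2.$$

Choose a neighbour $v$ of $u$ in $V(T)\setminus V(S)$, and let $S'$ be the subtree obtained by adding $v$ to
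$S$. Assign to $v$ the block that $P'$ assigns to $w$. We write $(F,y)$ for the map on $S'$ that extends $F$ by
sending $v$ to $y$. If $(F,F')\in\mathcal L$, then $F'_w$ has no neighbour in $F$ except $F_u$: for open
vertices this is because the link is proper, and for closed vertices it follows from (b). So $(F,F'_w)$ gives a
rainbow copy of $S'$. In particular $S'\ne T$, and $r\le k-2$.

Let $\sigma(F,y)$ be the total value of the links $(F,F')\in\mathcal L$ with $F'_w=y$. Then
$|\sigma|\ge D^{-12}$. Since loads are at most one, $\sigma_a\le\nu^P_a$ for each $a\in O$, and
$\sigma_v\le\nu^{P'}_w$.

We now use section~\ref{sec:spread} for the tree $S'$ and the set $O\cup\{v\}$, with $\Omega$ the set of live
members of the pieces other than $P,P'$. Let $d(F,y)=\nu((N(F)\cup N(y))\cap\Omega)$ on the support of $\sigma$.
By (1), $d$ is a degree bound for $\sigma$. For each $(F,F')\in\mathcal L$,
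$$d(F,F'_w)\le\frac1{\tau(F)}+\frac1{\tau(F')}\le\frac2{\tau(F,F')}\le\frac{4d^*(F)}{\eta}.$$
The middle bound gives $d(F,y)\sigma(F,y)\le2\nu^P(F)\nu^{P'}_w(y)$, and so $\sigma$ is $(d,2)$-spread across
$uv$.

Next take an edge of $S$, directed so that $u$ is in its tail side, and let $\alpha,\beta$ witness that $\nu^P$
is $(d^*,DR)$-spread across it. For $x$ in the support of $\nu^P_u$ and $y$ adjacent to $x$, let $q(x,y)$ be the
sum of $\nu(F')\min(\tau^*(x),\tau(F'))$ over the members $F'$ of $P'$ with $F'_w=y$; and let $q(x,y)=0$ in all
other cases. Then $\sigma(F,y)\le\nu^P(F)q(F_u,y)$, so
$$d(F,y)\sigma(F,y)\le\frac{4DR}{\eta}\,\alpha(F^-)q(F_u,y)\,\beta(F^+).$$
By (\ref{row}), $\sum_yq(x,y)\le1$ for all $x$, and so $\alpha(F^-)q(F_u,y)$ is a weighting with total at most
one on the tail side in $S'$. Thus $\sigma$ is $(d,4D^{12}R)$-spread across this edge. As
$R\le D^{26(r-1)}$, the normalization of $\sigma$ is $(d,4D^{26r-2})$-spread.

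The only vertices of $O\cup\{v\}$ that can be closed in $S'$ are $u$ and $v$. For each of them that is closed,
apply \ref{sample} in turn, with $A$ consisting of that vertex and $E=E(S')$. Then apply the second bullet of
\ref{guard}. The resulting distribution is the weighting of the new piece, which replaces $P$ and $P'$. From the
other pieces, delete the members that are not live, and those in the (at most three) sets $Z$ just produced.
The weight deleted is at most $4\gamma\le3k\gamma$.

It remains to check (a)--(d). Condition (a) holds since $2^r\ge2^{r-1}+2^{|P'|-1}$. Every open vertex of a new
member was an open vertex of a member of $P$ or $P'$, and the members adjacent to newly closed vertices have
been deleted; so (b) holds. The same observation gives (c) for the other pieces, since $P$ and $P'$ were both
smaller than the new piece. The new piece is $R'$-guarded against all remaining members of other pieces, where
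$$R'=4kD\cdot(100k^2)^2\cdot4D^{26r-2}\le D^{26r};$$
so it satisfies (c) as well. Finally, $P$ and $P'$ have concentration at most $\Gamma^{26kr-1}$. Normalizing
$\sigma$ multiplies this bound by at most $D^{12}$, and each use of \ref{sample} multiplies it by at most
$D^{26r+1}$. Since $D^{52r+14}\le\Gamma$, (d) holds. This proves (3).

\bigskip
From now on we assume that the proper links have total value less than $\eta$.

\claim{4}{$R\ge D^{-3}$, and consequently $j+1\le26r$.}
Let $u,a\in O$ be distinct. Choose a directed edge of $S$ with $u$ in its tail side and $a$ in its head side,
and let $\alpha,\lambda$ witness for this edge that $\nu^P$ is $kR$-guarded against $\Omega^*$. The links
$(F,F')$ with $F'\in N(F_u)\cap N(F_a)$ have total value at most
$$\sum_\xi\alpha(\xi)\sum_{F'\in N(\xi_u)\cap\Omega^*}\nu(F')\min(\tau^*(\xi_u),\tau(F'))\,
\lambda(\{\zeta:F'\in N(\zeta)\}),$$
where $\xi$ ranges over the restrictions of members of $P$ to the tail side. By (\ref{row}) this is at most
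$kR$. Summing over $u,a$, we find that the links that are not proper have total value at most $k^3R$. But their
total value is at least $4D^{-2}-\eta\ge D^{-2}$, so $R\ge D^{-3}$. This proves (4).

\claim{5}{We can make a refinement.}
For a member $F$ of $P$, let $\ell^*(F)$ be the part of its load that comes from links, and $\ell'(F)$ the part
that comes from proper links. Since $\sum_F\nu(F)\ell^*(F)\ge4D^{-2}$ and $\ell^*\le1$, the members with
$\ell^*(F)\ge D^{-2}$ have total weight at least $3D^{-2}$. Those with $\ell'(F)>\eta D^2$ have total weight at
most $D^{-2}$. So the set $\mathcal A$ of members of $P$ with $\ell^*(F)\ge D^{-2}$ and $\ell'(F)\le\eta D^2$
has weight at least $D^{-2}$.

Let $\Omega$ be the set of live members of $\Omega^*$, and let $F\in\mathcal A$. Then
$\tau(F)d^*(F)\ge\ell^*(F)\ge D^{-2}$. Hence the members of $\Omega$ that lie in exactly one of the sets
$N(F_a)$ $(a\in O)$ have total weight at most
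$$\ell'(F)/\tau(F)\le\eta D^4d^*(F)=D^{-7}d^*(F).$$
Restrict $\nu^P$ to $\mathcal A$ and normalize. The result is $(d^*,D^3R)$-spread, with $D^3R\ge1$ by (4), and
$d^*$ is a degree bound for it by (1). Apply \ref{ties} with $\theta=D^{-7}$. We obtain a $(d^*,D^4R)$-spread
distribution
$$\nu'\le D^2(D^7R)^{2k}\nu^P\le\Gamma\nu^P$$
(using $R\le D^{26(k-2)}$), and a set $Z\subseteq\Omega$ of weight at most $2k\gamma$, such that on the support
of $\nu'$,
$$d(F):=\nu(N(F)\cap(\Omega\setminus Z))\le kD^{-7}d^*(F).$$
Thus $\nu'$ is $(d,kD^{-3}R)$-spread. By \ref{guard} applied to $\Omega\setminus Z$, there is a set $Z'$ of
weight at most $\gamma$ such that $\nu'$ is $4k^2D^{-2}R$-guarded, and hence $(R/D)$-guarded, against
$\Omega\setminus(Z\cup Z')$.

Replace $\nu^P$ by $\nu'$, and add one to the age of $P$. From the other pieces, delete the members that are not
live and those in $Z\cup Z'$; their total weight is at most $(2k+2)\gamma\le3k\gamma$. We have just shown that
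(c) and (d) hold for $P$. All the other conditions are inherited, because no piece has gained a member and no
other weight has increased. This proves (5).

\bigskip
By (3) and (5) a step is always possible. This proves \ref{rainbow2}.~\bbox

\noindent{\bf Proof of \ref{main}.}\ \
Add a vertex to $H$ with one neighbour in each component, to obtain a tree $T$ with $k+1$ vertices. Let
$K=2^{k-1}+1$, and let $\epsilon_1$ be the constant given by \ref{rainbow2} for $T$. Put
$\epsilon=\epsilon_1/(2K)$; then $\epsilon\ge k^{-Ck^5}$ for a suitable absolute constant $C$. Let $G$ be
$\epsilon$-coherent. If $\epsilon|G|\le1$ then $G$ has no edges, and any two vertices contradict coherence; so
$|G|>2K$. Hence there are $K$ disjoint sets of vertices, each of size at least $|G|/(2K)$. They form an
$\epsilon_1$-coherent blockade, and so $G$ contains $T$, and therefore $H$. This proves \ref{main}.~\bbox

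For \ref{EHcor} we use the following theorem of Fox and Sudakov~\cite{FS}.

\begin{thm}\label{fs}
There is a constant $c$ such that, if $0<\delta<1/2$ and $H$ is a graph with $k\ge2$ vertices, then every
$H$-free graph $G$ has an induced subgraph with at least $2^{-ck(\log(1/\delta))^2}|G|$ vertices and with edge
density at most $\delta$ or at least $1-\delta$.
\end{thm}

\noindent{\bf Proof of \ref{EHcor}.}\ \
Let $\epsilon$ be the constant in \ref{main}, and apply \ref{fs} with $\delta=\epsilon/4$. Replacing $G$ by its
complement if necessary, we obtain $X\subseteq V(G)$ with $|X|\ge2^{-O(k^{12})}|G|$ such that $G[X]$ has edge
density at most $\epsilon/4$. Let $Y$ be the set of vertices with degree less than $\epsilon|X|/2$ in $G[X]$.
Then $|Y|\ge|X|/2$, and all degrees in $G[Y]$ are less than $\epsilon|Y|$. If $|Y|>1$, then \ref{main} gives two
anticomplete sets of size at least $\epsilon|Y|$; and if $|Y|=1$, any two vertices of $G$ form a pure pair of
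that size. This proves the first assertion, for a suitable $C$.

Let $s=1/(Ck^{12})$. By induction, each set of this pure pair includes an induced cograph with at least
$(2^{-1/s}|G|)^s=|G|^s/2$ vertices. Their union is a cograph with at least $|G|^s$ vertices. Cographs are
perfect, so $\alpha(G)\omega(G)\ge|G|^s$. This proves \ref{EHcor}.~\bbox

\section{Excluding a star}\label{sec:star}

Our construction is modelled on lopsided set disjointness from communication complexity~\cite{MNSW}, and we
analyse it by Marton's method of coupling one coordinate at a time~\cite{marton}.

Write $[m]=\{1,\ldots,m\}$. For a list $W\in[m]^r$, we write $x\in W$ if $x$ is one of its terms. If $p$ is a
distribution on a finite set $X$, with entropy $h(p)$, let $\Delta(p)=\log|X|-h(p)$. If $Y\subseteq X$ and
$|Y|\le2^{-t}|X|$ with $t>0$, then $h(p)\le1+\log|X|-t\,p(Y)$, and so $p(Y)\le(\Delta(p)+1)/t$.

\begin{thm}\label{couple}
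Let $r\ge2$, and let $p,q$ be distributions on $[m]$ and $[m]^r$ respectively. Then there is a random pair
$(x,W)$ with marginals $p,q$ such that the probability that $x\notin W$ is at most
$2(\Delta(p)+\Delta(q)+1)/\log r$.
\end{thm}
\Proof
For $U\subseteq[m]$, let $M(U)$ be the set of lists with no term in $U$. By the max-flow min-cut theorem, the
least achievable probability is the maximum over $U$ of $p(U)+q(M(U))-1$. If $|U|\le m/\sqrt r$, then
$p(U)\le2(\Delta(p)+1)/\log r$. Otherwise $|M(U)|\le e^{-\sqrt r}m^r\le m^r/\sqrt r$, and then
$q(M(U))\le2(\Delta(q)+1)/\log r$. This proves \ref{couple}.~\bbox

Taking $r=\lfloor(k-2)/3\rfloor$ in the next result gives \ref{lower}.

\begin{thm}\label{star}
For every integer $r>2^{40}$, there is a $K_{1,3r+1}$-free graph that is $r^{-r/10}$-coherent.
\end{thm}
\Proof
Let $\epsilon=r^{-r/10}$, and choose $m>r(r+1)/\epsilon$. The vertices of $G$ are all the sequences
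$$v=(x_1,\ldots,x_r,W_1,\ldots,W_r)\qquad\text{with } x_i\in[m]\text{ and }W_i\in[m]^r.$$
Two distinct vertices $v$ and $v'=(x'_1,\ldots,x'_r,W'_1,\ldots,W'_r)$ are adjacent if either
\begin{itemize}
\item $x_i=x'_i$ for some $i$; or
\item $x'_i\in W_i$ for at least $r/2$ values of $i$, and $x_i\in W'_i$ for at least $r/2$ values of $i$.
\end{itemize}
Every neighbour $v'$ of $v$ has $x'_i=x_i$ or $x'_i\in W_i$ for some $i$. So all degrees are at most
$r(r+1)|G|/m<\epsilon|G|$.

\claim{1}{$G$ is $K_{1,3r+1}$-free.}
Take a stable set of neighbours of $v$. No two of them have the same value of $x'_i$, for any $i$. So at most
$r$ of them are adjacent to $v$ by the first rule. There are at most $r^2$ pairs $(i,y)$ with $y\in W_i$. Each
neighbour by the second rule has $x'_i=y$ for at least $r/2$ of these pairs, and no pair is used twice. So there
are at most $2r$ such neighbours. This proves (1).

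\claim{2}{If $A,B\subseteq V(G)$ are disjoint and $|A|,|B|\ge\epsilon|G|$, then some edge joins them.}
We generate $v$ uniformly from $A$, and $v'$ uniformly from $B$, together in $2r$ steps. For $1\le i\le r$,
step $i$ reveals $x_i$ and $W'_i$, and step $r+i$ reveals $W_i$ and $x'_i$. At each step, take the distribution
of the next entry of $v$ given the entries of $v$ already revealed, and the corresponding distribution for $v'$,
and couple the two by \ref{couple}. The step {\em fails} if the element revealed is not in the list revealed.

By the chain rule for entropy, the expected values of $\Delta$ for the $2r$ conditional distributions of $v$ sum
to $\log(|G|/|A|)\le(r\log r)/10$, and the same holds for $v'$. Hence the expected number of failures is at most
$$\frac2{\log r}\left(\frac{r\log r}5+2r\right)=\frac{2r}5+\frac{4r}{\log r}<\frac r2.$$
In some outcome fewer than $r/2$ steps fail, and then $v,v'$ are adjacent by the second rule. This proves (2),
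and so proves \ref{star}.~\bbox

\section{Remarks}

First, there is still a gap between \ref{main} and \ref{lower}. We suspect that the lower bound is nearer the
truth. Does every $k^{-Ck}$-coherent graph contain all $k$-vertex forests, for some constant $C$? Our method
cannot show this as it stands. Each merge may select one of exponentially many pairs of pieces, and a piece
takes part in up to $k$ merges, so this alone costs a factor exponential in $k^2$.

Second, \ref{star} applies to every forest with a vertex of large degree, but it says nothing about forests of
bounded degree. For paths a polynomial bound is known~\cite{pure9}. We do not know whether the same is true for
all trees of maximum degree three.

Finally, it is pointed out in~\cite{pure1} that the proof there does not seem to work when cardinality is
replaced by a general monotone subadditive set function, and Nguyen~\cite{chi} raises the corresponding question
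for chromatic number. We have not settled either. Our argument depends on additivity, in particular on the
symmetry of the values assigned to pairs in section~\ref{sec:merge}.

\begin{thebibliography}{99}

\bibitem{APPRS} N. Alon, J. Pach, R. Pinchasi, R. Radoi\v{c}i\'c and M. Sharir, ``Crossing patterns of
semi-algebraic sets'', {\em J. Combin. Theory Ser. A} {\bf 111} (2005), 310--326.

\bibitem{BG} D. Bertsekas and R. Gallager, {\em Data Networks}, second edition, Prentice Hall, 1992.

\bibitem{BB} M. Bierbaumer and M. Buci\'c, ``Polylogarithmic bound for the Gy\'arf\'as--Sumner conjecture'',
{\tt arXiv:2611.06699}.

\bibitem{BLT} N. Bousquet, A. Lagoutte and S. Thomass\'e, ``The Erd\H{o}s--Hajnal conjecture for paths and
antipaths'', {\em J. Combin. Theory Ser. B} {\bf 113} (2015), 261--264.

\bibitem{pure1} M. Chudnovsky, A. Scott, P. Seymour and S. Spirkl, ``Pure pairs. I. Trees and linear
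anticomplete pairs'', {\em Adv. Math.} {\bf 375} (2020), 107396, {\tt arXiv:1809.00919}.

\bibitem{hole} M. Chudnovsky, A. Scott, P. Seymour and S. Spirkl, ``Erd\H{o}s--Hajnal for graphs with no
5-hole'', {\tt arXiv:2102.04994}.

\bibitem{EH} P. Erd\H{o}s and A. Hajnal, ``Ramsey-type theorems'', {\em Discrete Appl. Math.} {\bf 25} (1989),
37--52.

\bibitem{FNP} J. Fox, R. Nenadov and H. T. Pham, ``The largest subgraph without a forbidden induced subgraph'',
{\tt arXiv:2405.05902}.

\bibitem{FS} J. Fox and B. Sudakov, ``Induced Ramsey-type theorems'', {\em Adv. Math.} {\bf 219} (2008),
1771--1800, {\tt arXiv:0706.4112}.

\bibitem{HJMR} P. Harsha, R. Jain, D. McAllester and J. Radhakrishnan, ``The communication complexity of
correlation'', {\em IEEE Trans. Inform. Theory} {\bf 56} (2010), 438--449.

\bibitem{kruskal} J. B. Kruskal, ``On the shortest spanning subtree of a graph and the traveling salesman
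problem'', {\em Proc. Amer. Math. Soc.} {\bf 7} (1956), 48--50.

\bibitem{cats} A. Liebenau, M. Pilipczuk, P. Seymour and S. Spirkl, ``Caterpillars in Erd\H{o}s--Hajnal'',
{\em J. Combin. Theory Ser. B} {\bf 136} (2019), 33--43.

\bibitem{marton} K. Marton, ``Bounding $\bar d$-distance by informational divergence: a method to prove measure
concentration'', {\em Ann. Probab.} {\bf 24} (1996), 857--866.

\bibitem{MNSW} P. B. Miltersen, N. Nisan, S. Safra and A. Wigderson, ``On data structures and asymmetric
communication complexity'', {\em J. Comput. System Sci.} {\bf 57} (1998), 37--49.

\bibitem{chi} T. H. Nguyen, ``On polynomially high-chromatic pure pairs'', {\tt arXiv:2504.21127}.

\bibitem{paths} T. H. Nguyen, ``Erd\H{o}s--Hajnal for excluding paths'', {\tt arXiv:2610.24887}.

\bibitem{density3} T. Nguyen, A. Scott and P. Seymour, ``Induced subgraph density. III. Cycles and
subdivisions'', {\tt arXiv:2307.06379}.

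\bibitem{pure9} A. Scott, P. Seymour and S. Spirkl, ``Pure pairs. IX. Transversal trees'', {\em SIAM J. Discrete
Math.} {\bf 38} (2024), {\tt arXiv:2111.00532}.

\bibitem{tomon} I. Tomon, ``Independent sets in degree-bounded graphs'', {\tt arXiv:2611.41156}.

\end{thebibliography}
\end{document}
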